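# Exact limit of the ac-driven Josephson diode and optimal suppression of shot noise in multiharmonically driven tunnel junctions

Claude

*Autonomous unpublished manuscript*

## Abstract

A biharmonic waveform with amplitude ratio 1/2 has been proposed as the universal optimum for two tasks: rectifying the supercurrent of a Josephson junction and suppressing the shot noise of a tunnel junction (TJ). We treat both as extremal problems. For the overdamped Josephson junction we prove a sharp bound on the two critical currents, valid for every periodic waveform at every frequency, and we give the optimal drive explicitly. At reduced frequency $\Omega$, the best possible supercurrent range of an ideal diode lies between $I_c/(1+\Omega)$ and $I_c\min(1,1/\Omega)$. Under slow driving this is twice the biharmonic value. For a TJ carrying $q$ electrons per period and driven by $N$ harmonics of total amplitude $V_{ac}$, we prove that the least number of electron-hole pairs is of exact order $r^{2N}/N^{2q-1}$, where $r=V_{ac}/(V_{ac}+2V_{dc})$. This improves on truncated Lorentzian pulses by a factor of order at least $N^{2q-2}$. For two weak harmonics, the optimal ratio is set by a zero of a Hermite polynomial and tends to zero with the amplitude.

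**Keywords:** Josephson diode, ratchet, optimal waveform, shot noise, levitons.

## 1. Introduction

A superconducting diode carries a dissipationless current more easily in one direction than in the other [1,2]. The required asymmetry need not reside in the material, because it can be supplied by the waveform of an ac drive. The waveform also determines how many unwanted electron-hole pairs accompany the charge injected into a quantum conductor. In both settings one would like to know the best waveform and how well it performs.

Scheer *et al.* [3] studied the overdamped junction

$$\dot\varphi+\sin\varphi=j+f(t). \tag{1}$$

Here $j=I_{dc}/I_c$ and $f=I_{ac}/I_c$. Time is measured in units of $1/\omega_c$, where $\omega_c=2eI_cR_s/\hbar$ and $R_s$ is the shunt resistance. The drive has zero mean, frequency $\Omega=\omega/\omega_c$ and period $T=2\pi/\Omega$. The mean voltage vanishes on an interval $j_-\le j\le j_+$. The diode is *ideal* when one endpoint is zero, and the length of the interval is then its rectification range $I_s^*/I_c$.

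These authors showed that a biharmonic drive produces an ideal diode. Borgongino *et al.* [4] realized the device and found the largest range at the amplitude ratio $I_2/I_1=1/2$, for which the adiabatic value is $I_s^*=I_c/2$. They left the regime $\omega\sim\omega_c$ as an open question. A later experiment [5] uses the same ratio, obtained by maximizing the asymmetry between the extrema of the waveform.

In a normal conductor at zero temperature, Lorentzian voltage pulses of integer charge create no electron-hole pairs [6]. They contain infinitely many harmonics, so experiments use truncated Fourier series [7,8]. Gabelli and Reulet [9] showed that a second harmonic can lower the photon-assisted noise of a TJ. Vanević and Belzig [10] traced this reduction to the pair-creation probabilities.

Martínez and Chacón [11] attributed both sets of findings to ratchet universality (RU) [12], according to which $\cos\omega t\pm\frac12\cos2\omega t$ is the optimal biharmonic waveform for both tasks. Their evidence consists of the adiabatic asymmetry of two-tone signals and of numerical evaluations at selected parameters. It gives no bound on what other waveforms or other frequencies can achieve.

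In this work we obtain such bounds and show that they are sharp. Section 2 solves the diode problem over all waveforms at all frequencies. Section 3 determines the order of the least noise attainable with $N$ harmonics, and the exact leading term for two weak harmonics. All proofs are in the Appendices.

Several ingredients are known. Optimal waveforms for adiabatic rocking ratchets were studied by Lade [13], and Monaco [14] showed that pulses widen Shapiro steps. The reduction of Eq. (1) to a linear system is classical [15]. Combining weak compactness with a first variation is a standard approach to extremal spectral gaps [16]. Our lower bound on the noise uses Turán's power-sum method [17].

## 2. Superconducting tunnel junction

By a *drive* we mean any real, $T$-periodic, locally integrable $f$ with zero mean. As in the optimization of $I_s^*$ in Refs. [4,11], its amplitude may be tuned freely. We describe the zero-voltage interval by its centre and half-width,

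$$c=\tfrac12(j_++j_-),\qquad w=\tfrac12(j_+-j_-)\in[0,1],$$

so that the diode efficiency is $\eta=|c|/w$. For $0\le w<1$ and $0\le E\le1-w$, define

$$R(\theta)=\frac{E}{1-w\cos\theta},\qquad J(E,w)=\frac1{2\pi}\int_0^{2\pi}\Big[1-\sqrt{1-R(\theta)^2}\Big]d\theta, \tag{2}$$

$$C(w)=\max_{0\le E\le1-w}\big[E-\Omega J(E,w)\big],\qquad C(1)=0. \tag{3}$$

**Theorem 1.** *Let $\Omega>0$.*

*(i) Every drive satisfies*

$$|c|\le C(w), \tag{4}$$

*with strict inequality if $w<1$.*

*(ii) The bound is sharp for every $w\in[0,1)$. Let $E$ be the unique maximizer in Eq. (3), and let $\theta(t)$ solve*

$$\dot\theta=\frac{E\sqrt{1-R(\theta)^2}}{R(\theta)^2},\qquad\theta(0)=0. \tag{5}$$

*Let $\delta_d$ be a smooth pulse of unit area supported in $[0,d]$. Then*

$$f_{w,d}(t)=\frac{[1-w\cos\theta(t)]^2}{E}-C(w)-2\pi\sum_n\delta_d(t-nT) \tag{6}$$

*is a smooth drive whose half-width and centre tend to $w$ and $C(w)$ as $d\to0$.*

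The optimal drive is thus a smooth background together with one short pulse per period, which carries exactly one flux quantum. Reversing its sign reverses the polarity of the diode.

**Corollary.** *The supremum of $I_s^*/I_c$ over all drives that produce an ideal diode is $2w_*$, where $w_*$ is the unique root of $C(w)=w$. It satisfies*

$$\frac1{1+\Omega}\le2w_*\le\min\Big(1,\frac1\Omega\Big) \tag{7}$$

*at all frequencies. As $\Omega\to0$,*

$$2w_*=1-\kappa\Omega+o(\Omega),\qquad\kappa=\frac12-\frac{\ln(2+\sqrt3)}{\pi\sqrt3}\approx0.258. \tag{8}$$

*The supremum of the dc load against which a drive can sustain a mean voltage is $I_c(\sqrt{1+\Omega^2}-\Omega)$.*

At the frequency $\Omega=0.01$ used in Ref. [11], Eq. (7) gives a range above $0.99\,I_c$, against the adiabatic RU value $I_c/2$. The optimal range stays above $I_c/2$ for all $\omega<\omega_c$. At high frequency it is asymptotic to $I_c\,\omega_c/\omega$, which is an exact trade-off between speed and range.

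The optimal shape depends on the frequency. The squared term in Eq. (6) varies during a period by the factor $[(1+w_*)/(1-w_*)]^2$. This factor tends to 9 for slow driving and to 1 for fast driving.

The success of the ratio 1/2 has a classical explanation. In the adiabatic approximation, $j_+=1-\max f$ and $j_-=-1-\min f$. Fejér's inequality [18] states that a zero-mean trigonometric polynomial of degree $N$ obeys $|\min f|\le N\max f$. Equality holds for $f\propto-\sum_{k=1}^N(N+1-k)\cos k\Omega t$. The best adiabatic range with $N$ harmonics is therefore $(1-1/N)I_c$, and the RU waveform is the case $N=2$.

## 3. Shot noise in TJs

Consider a TJ at zero temperature under the voltage

$$V(t)=V_{dc}+\sum_{k=1}^NV_k\cos(k\omega t+\vartheta_k),\qquad V_k\ge0, \tag{9}$$

where $q=eV_{dc}/\hbar\omega$ is a positive integer. Define the photon amplitudes $a_n$ by

$$\exp\Big[i\sum_k\frac{eV_k}{k\hbar\omega}\sin(k\omega t+\vartheta_k)\Big]=\sum_na_ne^{in\omega t}.$$

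The excess noise is [10]

$$S_{ac}=2GF\hbar\omega\,\mathcal N,\qquad\mathcal N=\sum_{n\ge1}n\,|a_{-q-n}|^2, \tag{10}$$

where $G$ is the conductance, $F$ the Fano factor and $\mathcal N$ the mean number of electron-hole pairs per period.

Reference [11] minimizes $\mathcal N$ for $N=2$ at fixed $V_{dc}$ and fixed total amplitude $V_{ac}=\sum_kV_k$. We keep these constraints and allow any $N$. Put

$$A=\frac{eV_{ac}}{\hbar\omega},\qquad r=\frac{A}{A+2q},$$

and let $\mathcal N_{\min}(N,q,A)$ be the minimum over all amplitudes and phases.

**Theorem 2.** *For every integer $q\ge1$ and every $A>0$ there are constants $K_1,K_2>0$ such that, for all $N\ge1$,*

$$K_1\frac{r^{2N}}{N^{2q-1}}\le\mathcal N_{\min}(N,q,A)\le K_2\frac{r^{2N}}{N^{2q-1}}. \tag{11}$$

*The minimizers satisfy $V_k\to2V_{dc}\,r^k$ for each fixed $k$ as $N\to\infty$. The truncated Lorentzian with the same charge and total amplitude has $\mathcal N\ge K_3\,r^{2N}/N$ for all $N\ge q$, with $K_3>0$ independent of $N$.*

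Truncating a Lorentzian therefore loses a factor of order at least $N^{2q-2}$. The optimal order is reached by splitting the $q$-electron pulse into $q$ single-electron Lorentzians. Their centres and widths differ by amounts of order $1/(N\omega)$, chosen so that their spectra cancel at the cutoff. For $q=2$ the resulting waveform is

$$V_k=2V_{dc}\,\rho^k\cos\frac{\pi k}{2N},\qquad\vartheta_k=0, \tag{12}$$

with $\rho$ fixed by $V_{ac}$. The limiting optimal ratio is $V_2/V_1=r$, which equals 1/2 only when $V_{ac}=2V_{dc}$.

The ratio 1/2 is not universal among biharmonic drives either. Let $\mathrm{He}_n$ be the Hermite polynomials, defined by $e^{xs-s^2/2}=\sum_n\mathrm{He}_n(x)s^n/n!$, and put

$$m_q=\min\Big\{\frac{|\mathrm{He}_{q+2}(x)|}{(q+2)!\,x^{q+2}}:\ x>0,\ \mathrm{He}_{q+1}(x)=0\Big\}. \tag{13}$$

**Theorem 3.** *For fixed $q\ge1$ one has $m_q>0$ and, as $A\to0$,*

$$\mathcal N_{\min}(2,q,A)=2m_q^2\,(A/2)^{2q+4}\,[1+o(1)]. \tag{14}$$

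*The minimizers satisfy $\vartheta_2-2\vartheta_1\to0$ modulo $2\pi$ and*

$$\frac{V_2}{V_1}=\frac{A}{2x^2}\,[1+o(1)], \tag{15}$$

*where $x$ attains the minimum in Eq. (13). A drive with $V_2/V_1=1/2$ has $\mathcal N$ of order $A^{2\lfloor q/2\rfloor+2}$, whatever its phases.*

For single-electron injection ($q=1$), the optimum is $V_2/V_1\simeq A/2$ with $\mathcal N\simeq A^6/288$, whereas the RU waveform gives $\mathcal N\simeq A^2/144$. For $q=4$ the two orders are $A^{12}$ and $A^6$. These results do not contradict the numerical minimum found near the ratio 1/2 at $A=8.1$ [11]. They show that its position depends on the amplitude.

## 4. Conclusions

We have determined the exact limit on the nonreciprocity that a periodic current can induce in an overdamped junction with a sinusoidal current-phase relation, together with the waveform that approaches it. We have also found the exact order of the least excess noise attainable with a finite number of harmonics. In both problems the optimal waveform depends on the operating point.

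Theorem 1 neglects capacitance and thermal noise, and its limit is approached only as the pulses become short and tall. The optimum under a bound on the peak current remains open. Theorems 2 and 3 assume zero temperature and integer charge, and the best constants in Eq. (11) are not determined.

## Appendix A: Optimal current waveform

Angle brackets denote the average over one period in $t$.

### A.1. The function $C$

Equations (2) and (3) make sense for $|w|<1$ and $0\le E\le1-|w|$, and they are even in $w$. With $Y=\sqrt{1-R^2}$,

$$\partial_EJ=\frac1{2\pi}\int_0^{2\pi}\frac{R^2}{EY}\,d\theta,\qquad\partial_wJ=\frac1{2\pi}\int_0^{2\pi}\frac{R^2}{EY}\,R\cos\theta\,d\theta. \tag{A1}$$

We have $\partial_E^2J>0$, and $\partial_EJ$ increases from 0 to $+\infty$ as $E$ goes from 0 to $1-|w|$. The maximizer in Eq. (3) is therefore the unique root of $\Omega\,\partial_EJ=1$, and it depends smoothly on $w$. Hence $C$ is smooth and even, and

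$$0<C(w)\le1-|w|,\qquad|C'(w)|=\Omega|\partial_wJ|<\Omega\,\partial_EJ=1. \tag{A2}$$

In particular, $C$ is continuous on $[0,1]$.

### A.2. Critical currents as eigenvalues

Put $\psi=\int_0^tf$, $u=e^{i\psi}$ and $\chi=\varphi-\psi$. Equation (1) becomes

$$\dot\chi=j-\mathrm{Im}(ue^{i\chi}). \tag{A3}$$

We study Eq. (A3) on the larger class $\mathcal U$ of all measurable $T$-periodic complex functions with $|u|\le1$. This class is convex and weak-\* sequentially compact. If $z\ne0$ solves the real-linear equation

$$2\dot z=ijz+\bar u\bar z, \tag{A4}$$

then $\chi=2\arg z$ solves Eq. (A3), and

$$\tfrac{d}{dt}z^2=ijz^2+\bar u|z|^2,\qquad\tfrac{d}{dt}|z|^2=\mathrm{Re}(uz^2). \tag{A5}$$

Call $z$ an *edge solution* if it is nonzero, $T$-periodic and has winding number zero about the origin.

**Lemma 1.** *Let $u\in\mathcal U$.*

*(a) The long-time average of $\dot\chi$ vanishes exactly on an interval $[j_-,j_+]\subset[-1,1]$. Edge solutions exist exactly at $j=j_\pm$. Two of them are linearly independent over $\mathbb R$ at the same $j$ if and only if $j_-=j_+$.*

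*(b) The endpoints $j_\pm$ are weak-\* sequentially continuous in $u$.*

*(c) Let $\tilde u\in\mathcal U$ and $u_s=u+s(\tilde u-u)$. Let $z_\pm$ be edge solutions at $j_\pm$, chosen orthogonal for the scalar product $\langle\mathrm{Re}\,\bar z_1z_2\rangle$ if $w=0$. Put $\ell_\pm=\langle\mathrm{Im}[(\tilde u-u)z_\pm^2]\rangle/\langle|z_\pm|^2\rangle$. If $w>0$, then $dj_\pm/ds=\ell_\pm$ at $s=0$. If $w=0$, then $dc/ds=(\ell_++\ell_-)/2$ at $s=0$, and $w(u_s)=O(s)$.*

*Proof.* (a) Let $\Delta(x,j)=\chi(T)-x$, where $\chi(0)=x$. This function is $2\pi$-periodic in $x$, and $|\Delta-jT|\le T$. Linearizing Eq. (A3) and using Eq. (A5) gives

$$\partial_j\Delta=\frac{\int_0^T|z|^2dt}{|z(T)|^2}>0,\qquad\partial_x\Delta=\frac{|z(0)|^2}{|z(T)|^2}-1.$$

The average of $\dot\chi$ vanishes if and only if $\Delta(\cdot,j)$ has a zero. Thus $j_-$ and $j_+$ are the unique roots of $\max_x\Delta$ and $\min_x\Delta$, respectively. At each of them there is a point with $\Delta=\partial_x\Delta=0$, which yields an edge solution.

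Conversely, suppose that an edge solution exists. The monodromy matrix of Eq. (A4) has determinant 1 and an eigenvalue 1, so it is a shear or the identity. Then $\Delta(\cdot,j)$ does not change sign, and $j$ is an endpoint. The matrix is the identity exactly when $\Delta(\cdot,j)\equiv0$, that is, when $j_-=j_+$.

(b) Let $u_n\to u$ weak-\*, $x_n\to x$ and $j_n\to j$. The corresponding solutions of Eq. (A3) are uniformly Lipschitz, and every uniform limit of them solves the limiting integral equation. By uniqueness, $\Delta$ is jointly continuous in $(x,j,u)$. Its strict monotonicity in $j$ then gives (b).

(c) Equation (A4) reads $L_uz=jz$, with $L_uz=-2i\dot z+i\bar u\bar z$. On periodic functions this operator is self-adjoint for the stated real scalar product and has compact resolvent. Its $u$-dependent part is bounded, with quadratic form $\langle\mathrm{Im}(uz^2)\rangle$. By (a), $j_\pm$ are two simple eigenvalues if $w>0$ and one double eigenvalue if $w=0$. By (b), $j_\pm(u_s)$ are the eigenvalues that emerge from them. The claims are the first-order perturbation formulas for a simple eigenvalue and for the sum over a degenerate pair [19]. ∎

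### A.3. Proof of Theorem 1(i)

By Lemma 1(b), the functional $\Lambda(u)=c(u)-C(w(u))$ attains its maximum on $\mathcal U$. If $w=1$, as happens for $u\equiv1$, then $j_\pm=\pm1$ and $\Lambda=0$. So the maximum is nonnegative. Let $u$ be any maximizer with $w<1$. Then

$$c\ge C(w)>0. \tag{A6}$$

We show that $\Lambda(u)=0$ and that $u$ is continuous with winding number one.

*Step 1: first variation.* By Eq. (A2) we may normalize the edge solutions so that $\langle|z_\pm|^2\rangle=[1\mp C'(w)]/2$. Put

$$Q=z_+^2+z_-^2,\qquad D=z_+^2-z_-^2.$$

Lemma 1(c) gives $d\Lambda/ds=\langle\mathrm{Im}[(\tilde u-u)Q]\rangle$. This also holds at $w=0$, because $C'(0)=0$. The derivative is nonpositive for every $\tilde u\in\mathcal U$, so $\langle\mathrm{Im}(uQ)\rangle\ge\langle|Q|\rangle$. Since $|u|\le1$,

$$uQ=i|Q|\quad\text{almost everywhere.} \tag{A7}$$

By Eq. (A5), $|z_+|^2+|z_-|^2$ has derivative $\mathrm{Re}(uQ)=0$, so it equals 1. Therefore

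$$\dot Q=icQ+iwD+\bar u. \tag{A8}$$

Suppose that $Q\equiv0$. Then $|z_+|^2=1/2$ and $\bar u=-2iwz_+^2$, so Eq. (A5) gives $z_+^2\propto e^{ict}$. Zero winding forces $c=0$, which contradicts Eq. (A6). Hence $Q\not\equiv0$.

*Step 2: a conserved quantity.* Define

$$p=|z_+|^2-|z_-|^2,\qquad X+iY=2z_+\bar z_-,\qquad R=|Q|.$$

Direct multiplication gives

$$R^2=p^2+X^2=1-Y^2,\qquad\bar QD=p+iXY,\qquad2\bar Qz_+z_-=X-ipY.$$

Equations (A4) and (A5) give $\dot p=\mathrm{Re}(uD)$ and $\dot X+i\dot Y=iw(X+iY)+2\,\mathrm{Re}(uz_+z_-)$. On a maximal interval where $R>0$ we have $u=i\bar Q/R$, and these equations become

$$\dot p=-\frac{XY}{R},\qquad\dot X=\Big(\frac pR-w\Big)Y,\qquad\dot Y=wX. \tag{A9}$$

It follows that $\dot R=-Y\dot Y/R=w\dot p$. Thus $E=R-wp$ is constant, and $E\ge(1-w)R>0$. Writing $p+iX=Re^{i\theta}$, we obtain

$$R=\frac{E}{1-w\cos\theta},\qquad\dot\theta=\frac{p\dot X-X\dot p}{R^2}=\frac{EY}{R^2}. \tag{A10}$$

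Since $R\ge E/2$, the interval is the whole time axis. In particular, $u$ is continuous and $|u|=1$.

*Step 3: $Y$ never vanishes.* If $w=0$, then $Y$ is a nonzero multiple of the Wronskian of two independent solutions. If $w>0$, consider the periodic $C^1$ function $\chi_+-\chi_-$, where $\chi_\pm=2\arg z_\pm$. At a zero of $Y$ it lies in $2\pi\mathbb Z$, and by Eq. (A3) its derivative there is $2w>0$. A periodic function cannot cross a level only upwards, so $Y$ has no zero.

Changing the sign of $z_-$ if necessary, we have $Y=\sqrt{1-R^2}>0$. Then $\theta$ increases by $2\pi k$ per period for some integer $k\ge1$. Evaluating $R<1$ at $\theta=0$ gives $E<1-w$.

*Step 4: the value of $c$.* Let $\psi$ be a continuous argument of $u=i\bar Q/R$. Equations (A7) and (A8) give

$$\dot\psi=-\frac{\mathrm{Im}(\bar Q\dot Q)}{R^2}=\frac{E}{R^2}-c. \tag{A11}$$

The phases $\varphi_\pm=\chi_\pm+\psi$ satisfy $e^{i\varphi_\pm}=u(Q\pm D)/(1\pm p)$, that is,

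$$e^{i\varphi_\pm}=i\,\frac{R\pm\cos\theta\pm iY\sin\theta}{1\pm R\cos\theta}. \tag{A12}$$

Because $0<R<1$ and $Y>0$, each numerator winds once around the origin per turn of $\theta$. Since $\chi_\pm$ are periodic, $\psi$ increases by $2\pi k$ per period. We integrate Eq. (A11) and the constant $E$ over a period, using $dt=R^2d\theta/(EY)$:

$$cT+2\pi k=k\int_0^{2\pi}\frac{d\theta}{Y},\qquad ET=k\int_0^{2\pi}\Big(\frac1Y-Y\Big)d\theta. \tag{A13}$$

Subtraction yields

$$c=E-k\,\Omega J(E,w)\le C(w).$$

By Eq. (A6), equality holds. Hence $k=1$, $E$ is the maximizer in Eq. (3), and $\Lambda(u)=0$.

We conclude that $\max\Lambda=0$, so $c\le C(w)$ throughout $\mathcal U$. Any $u$ that gives equality with $w<1$ is a maximizer, and so has winding number one. For a drive, $u=e^{i\psi}$ is continuous with winding number zero, so the inequality is strict. Finally, $u\mapsto\bar u$ maps $(c,w)$ to $(-c,w)$. ∎

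### A.4. Proof of Theorem 1(ii)

By Eq. (A1) and $\Omega\,\partial_EJ=1$, the solution of Eq. (5) advances by $2\pi$ in time $T$. Put $c=C(w)=E-\Omega J$, $Y=\sqrt{1-R^2}$ and $p=R\cos\theta$. Define $\psi$ by Eq. (A11) with $\psi(0)=0$, and define $\varphi_\pm$ by Eq. (A12), whose right-hand side has modulus one.

The integrals in Eq. (A13), with $k=1$, show that $\psi$ advances by $2\pi$ per period, as do $\varphi_\pm$. Hence $u_w=e^{i\psi}$ belongs to $\mathcal U$, and $\chi_\pm=\varphi_\pm-\psi$ are periodic.

From $R=E+wp$ and Eq. (5) we get $\dot p=-Y\sin\theta$ and $\dot R=w\dot p$. Equation (A12) then reads

$$(1\pm p)\cos\varphi_\pm=\pm\dot p,\qquad(1\pm p)\sin\varphi_\pm=R\pm\cos\theta. \tag{A14}$$

Differentiating the second relation and using the first gives

$$\pm\dot p\,(\dot\varphi_\pm+\sin\varphi_\pm)=w\dot p\pm\dot p\,E/R^2.$$

The zeros of $\dot p$ are isolated, so $\dot\varphi_\pm+\sin\varphi_\pm=c\pm w+\dot\psi$. Together with the first relation in Eq. (A14), this shows that $\sqrt{1\pm p}\;e^{i\chi_\pm/2}$ are edge solutions at $j=c\pm w$. They are independent when $w=0$, since $\cos\varphi_\pm=\mp Y$ at $\theta=\pi/2$. By Lemma 1(a),

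$$j_\pm(u_w)=C(w)\pm w. \tag{A15}$$

The function in Eq. (6) is $\dot\psi-2\pi\sum_n\delta_d(t-nT)$. It has zero mean, and its phase factor equals $u_w$ outside the pulses. Lemma 1(b) completes the proof. ∎

### A.5. Proof of the Corollary

By Eq. (A2), $C(w)-w$ decreases strictly from $C(0)>0$ to $-1$, so $w_*$ is unique. An ideal diode has $|c|=w$, and Eq. (4) then gives $w\le w_*$.

By Eq. (A15), $j_-(u_w)$ changes sign at $w_*$. For small $d$, continuity in $w$ therefore gives a value $w_d$ for which $f_{w_d,d}$ has $j_-=0$ exactly, with $w_d\to w_*$ as $d\to0$. By Lemma 1(b), the range of this ideal diode tends to $2w_*$.

Since $R\le E/(1-w)$, Eq. (3) gives

$$C(w)\ge\max_{0\le x\le1}\Big[(1-w)x-\Omega+\Omega\sqrt{1-x^2}\Big]=\sqrt{(1-w)^2+\Omega^2}-\Omega,$$

with equality at $w=0$. At $w=w_*$ this is the lower bound in Eq. (7). The inequality $1-Y\ge R^2/2$ and Jensen's inequality give $J\ge E^2/2$, so $C\le1/(2\Omega)$. With $C\le1-w$ this proves the upper bound.

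A negative voltage requires $j<j_-$. We have $j_-\le C(w)-w\le C(0)=\sqrt{1+\Omega^2}-\Omega$, and the drives $f_{0,d}$ approach this value. This proves the statement about the load.

Finally, the maximizer $E$ satisfies $1-w-\Omega\le C(w)\le E\le1-w$, and

$$1-w-\Omega J(1-w,w)\le C(w)\le1-w-\Omega J(E,w).$$

At $w=w_*$, both $w_*$ and $E$ tend to 1/2 as $\Omega\to0$. Equation (8) follows with $\kappa=J(\frac12,\frac12)$. The substitution $\cos(\theta/2)=\sqrt2\sin y$ gives

$$1-\kappa=\frac4\pi\int_0^{\pi/4}\frac{2\cos^2y\,dy}{4\cos^2y-1}=\frac12+\frac{\ln(2+\sqrt3)}{\pi\sqrt3}.\qquad∎$$

## Appendix B: Optimal voltage waveform

### B.1. Reduction to a power series

Put $v_k=(eV_k/2\hbar\omega)e^{-i\vartheta_k}$, with $v_k=0$ for $k>N$. The amplitude constraint reads

$$\sum_k|v_k|=\frac A2=\frac{qr}{1-r}. \tag{B1}$$

Define

$$b(z)=\exp\Big(-\sum_k\frac{v_kz^k}{k}\Big)=\sum_{n\ge0}b_nz^n,\qquad\varepsilon^2=\sum_{n>q}(n-q)|b_n|^2.$$

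**Lemma 2.** $e^{-A}\varepsilon^2\le\mathcal N\le e^A\varepsilon^2$.

*Proof.* For a Laurent series $g=\sum g_nz^n$ on $|z|=1$, define the seminorm $[g]$ by $[g]^2=\sum_{n>q}(n-q)|g_n|^2$. With $z=e^{-i\omega t}$ one has $\sum_na_{-n}z^n=b/\bar b$. Thus $\mathcal N=[b/\bar b]^2$ and $\varepsilon=[b]$.

Multiplication by $z^{-l}$, with $l\ge0$, does not increase the seminorm. Both $\bar b$ and $1/\bar b$ are series in $z^{-1}$ whose coefficients have absolute sum at most $e^{A/2}$. The triangle inequality gives both bounds. ∎

The next lemma is a form of Turán's second main theorem [17]. We include the standard interpolation proof in order to display the power of $N$.

**Lemma 3.** *Let $s_k=\sum_{l=1}^q\alpha_l^k$ and $\sigma=\max_l|\alpha_l|>0$. There is a constant $K_q$, depending only on $q$, such that*

$$\max_{1\le m\le q}\frac{|s_{N+m}|}{\sigma^{N+m}}\ge\frac{1}{K_qN^{q-1}}\qquad\text{for all }N\ge1.$$

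*Proof.* Take $\sigma=1$ and divide $(1-\frac1{2N},1)$ into $q$ equal open intervals. At most $q-1$ of the moduli $|\alpha_l|$ are below 1, so one interval contains none of them. Let $\rho_0$ be its midpoint. Set $\Phi(z)=z^{-N-1}$ for $|z|>\rho_0$ and $\Phi(z)=0$ for $|z|<\rho_0$.

With $\delta=1/(8qN)$, the function $\Phi$ is holomorphic and bounded by 4 near the union of the discs $|z-\alpha_l|\le\delta$. The boundary $\Gamma$ of this union has length at most $2\pi q\delta$. On it, $\Pi(z)=\prod_l(z-\alpha_l)$ has modulus at least $\delta^q$. The polynomial

$$H(x)=\frac1{2\pi i}\oint_\Gamma\Phi(z)\frac{\Pi(z)-\Pi(x)}{(z-x)\Pi(z)}\,dz=\sum_{m=1}^qH_mx^{m-1}$$

therefore has coefficients bounded by $N^{q-1}$ times a constant depending only on $q$. Cauchy's formula gives $H(\alpha_l)=\Phi(\alpha_l)$. Hence $\sum_mH_ms_{N+m}=\sum_l\alpha_l^{N+1}\Phi(\alpha_l)\ge1$, which proves the claim. ∎

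### B.2. Proof of Theorem 2

In this subsection $K$ denotes positive constants that depend only on $q$ and $A$. For each $N$ the minimum exists by compactness. It is positive by Lemma 2, because $b$ is nonconstant and has no zeros, so it is not a polynomial. It therefore suffices to prove Eq. (11) for large $N$.

*Lower bound.* We may assume $\varepsilon\le r^N$, since otherwise Lemma 2 already gives the bound. Write

$$b=P+h,\qquad P=\sum_{n\le q}b_nz^n=\prod_{l=1}^q(1-\alpha_lz),$$

where some $\alpha_l$ may vanish. Let $v=\sum v_kz^k$ and $s=-zP'/P=\sum s_kz^k$, so that $s_k=\sum_l\alpha_l^k$. From $zb'+vb=0$ we obtain

$$(v-s)P=-(zh'+vh).$$

We work modulo $z^{N+q+1}$, and write $\|\cdot\|_1$ for the absolute sum of the coefficients. Since $|h_n|\le\varepsilon/\sqrt{n-q}$, each coefficient on the right is at most $(\sqrt N+q+A/2)\varepsilon$ in modulus. Also, $\|h/b\|_1\le N\varepsilon e^{A/2}\le1/2$ for large $N$. Thus $1/P=b^{-1}(1-h/b)^{-1}$ has $\|1/P\|_1\le2e^{A/2}$, and

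$$|v_k-s_k|\le K\sqrt N\,\varepsilon\qquad(1\le k\le N+q). \tag{B2}$$

Let $\sigma=\max_l|\alpha_l|$. If $\sigma<r$, then Eqs. (B1) and (B2) give

$$\frac{qr}{1-r}\le\frac{q\sigma}{1-\sigma}+KN^{3/2}r^N.$$

In all cases, therefore, $\sigma\ge r(1-1/N)$ for large $N$. Since $v_{N+m}=0$, Lemma 3 and Eq. (B2) yield

$$\varepsilon\ge K^{-1}N^{1/2-q}\sigma^N,\qquad\sigma^N\ge r^N/4. \tag{B3}$$

With Lemma 2, this is the lower bound in Eq. (11).

*Upper bound.* We first find complex numbers $\beta_1,\dots,\beta_q$, independent of $N$, such that

$$\Psi(x)=\sum_{l=1}^qe^{\beta_lx}$$

vanishes to order at least $q-1$ at $x=1$. For $q=1$ take $\beta_1=0$. For $q=2$ take $\beta_{1,2}=\pm i\pi/2$, which leads to Eq. (12).

In general, Lagrange's identity for distinct numbers gives $\sum_l\beta_l^m/\prod_{n\ne l}(\beta_l-\beta_n)=0$ for $0\le m\le q-2$. It is therefore enough to make $e^{\beta_l}\prod_{n\ne l}(\beta_l-\beta_n)$ a nonzero constant independent of $l$. Put $\beta_l=2\pi iMl+\gamma_l$ with $M$ an integer, and put $\mu=1/(2\pi iM)$. The condition holds if

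$$e^{\gamma_l}\prod_{n\ne l}\big[l-n+\mu(\gamma_l-\gamma_n)\big]=1,\qquad l=1,\dots,q.$$

At $\mu=0$ this system has a solution, at which its Jacobian in $\gamma$ is the identity. The implicit function theorem gives a solution for every large $M$. We fix one.

Now set $\alpha_l=\rho e^{\beta_l/N}$, so that $s_k=\rho^k\Psi(k/N)$. Choose $v_k=s_k$ for $k\le N$. The sum $\sum_{k\le N}|s_k|$ increases with $\rho$ from 0 to $\infty$, so Eq. (B1) determines $\rho$.

Since $|\Psi(x)|\ge q-Kx$ on $[0,1]$, this sum is at least $q\rho/(1-\rho)-K/N$ whenever $\rho\le(1+r)/2$. Hence $\rho\le r+K/N$ and $\rho^N\le Kr^N$ for large $N$.

Taylor's theorem gives $|\Psi(1+y)|\le Ky^{q-1}e^{Ky}$ for $y\ge0$. For large $N$ it follows that

$$|s_{N+m}|\le Kr^N\Big(\frac mN\Big)^{q-1}\Big(\frac{1+r}2\Big)^m\qquad(m\ge1). \tag{B4}$$

For this drive, $b=Pe^g$ with $P=\prod_l(1-\alpha_lz)$ and $g=\sum_{k>N}s_kz^k/k$. The norm $\|g\|_*=\sum_k\sqrt{1+k}\,|g_k|$ is submultiplicative and dominates $[g]$. By Eq. (B4), $\|g\|_*\le Kr^NN^{1/2-q}$. Since $P$ has degree $q$,

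$$\varepsilon=[P(e^g-1)]\le\|P\|_*\big(e^{\|g\|_*}-1\big)\le Kr^NN^{1/2-q}.$$

With Lemma 2, this is the upper bound in Eq. (11).

*Minimizers.* For a minimizer, the upper bound and Eq. (B3) give $r^N/4\le\sigma^N\le Kr^N$, so $\sigma\to r$. By Eq. (B2), the numbers $q\sigma^k+K\sqrt N\varepsilon-|v_k|$ are nonnegative for $k\le N$. By Eq. (B1), their sum tends to zero. Hence $|v_k|\to qr^k$, which means $V_k\to2V_{dc}r^k$.

*Truncated Lorentzian.* Here $v_k=q\rho^k$ for $k\le N$, and Eq. (B1) forces $\rho>r$. As formal series, $b=(1-\rho z)^q\exp(\sum_{k>N}q\rho^kz^k/k)$. For $N\ge q$ this gives $b_{N+1}=q\rho^{N+1}/(N+1)$. Therefore $\varepsilon^2\ge(N+1-q)|b_{N+1}|^2\ge r^{2N}/(KN)$. ∎

### B.3. Proof of Theorem 3

By Lemma 2, $\mathcal N/\varepsilon^2\to1$ uniformly over the drives as $A\to0$. A shift of time makes $v_1\ge0$. Put $\lambda=\max(v_1,|v_2|^{1/2})$, which tends to zero with $A$. Cauchy's estimate on $|z|=1/\lambda$ gives $|b_n|\le e^{3/2}\lambda^n$. Hence

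$$\varepsilon^2=|b_{q+1}|^2+2|b_{q+2}|^2+O(\lambda^{2q+6}). \tag{B5}$$

The coefficients $b_{q+1}$ and $b_{q+2}$ cannot both vanish unless $v_1=v_2=0$. Indeed, if $v_2\ne0$, the recurrence $nb_n=-v_1b_{n-1}-v_2b_{n-2}$ would give $b_0=0$. If $v_2=0$, then $b_n=(-v_1)^n/n!$.

Moreover, $b_n(v_1,v_2)=\lambda^nb_n(v_1/\lambda,v_2/\lambda^2)$. By compactness, $\varepsilon^2\ge\lambda^{2q+4}/K$ for $\lambda\le1$, where $K$ now depends only on $q$.

For $v_1>0$ write $v_2=yv_1^2$. The Hermite generating function gives $b_n=(-v_1)^nB_n(y)$, where $B_n$ is the polynomial defined by

$$B_n(x^{-2})=\frac{\mathrm{He}_n(x)}{n!\,x^n}.$$

We have $B_{q+1}(0)\ne0$, and the zeros of $\mathrm{He}_{q+1}$ are real, simple and symmetric about the origin. The zeros of $B_{q+1}$ are therefore exactly the numbers $y=x^{-2}$ with $x$ a positive zero of $\mathrm{He}_{q+1}$. At these points $B_{q+2}\ne0$, so $m_q>0$. Choosing the zero that attains Eq. (13) gives a drive with $\varepsilon^2=2m_q^2(A/2)^{2q+4}[1+o(1)]$.

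It follows that every minimizer has $\lambda=O(A)$. Then $v_2=O(A^2)$, $v_1=A/2+O(A^2)$, and $y$ is bounded. Equation (B5) becomes

$$\frac{\varepsilon^2}{v_1^{2q+4}}=\frac{|B_{q+1}(y)|^2}{v_1^2}+2|B_{q+2}(y)|^2+O(A^2).$$

For a minimizer the left-hand side is at most $2m_q^2+o(1)$. Every limit point of $y$ is therefore a zero of $B_{q+1}$ at which $|B_{q+2}|=m_q$. This proves Eq. (14). Since $V_2/V_1=|y|v_1$ and the limit points are positive, it also proves Eq. (15) and the statement about the phase.

For the ratio 1/2 we have $v_1=A/3$ and $|v_2|=A/6$. Then

$$b_{2m}=\frac{(-v_2/2)^m}{m!}+O(A^{m+1}),\qquad b_{2m-1}=O(A^m).$$

One of the indices $q+1$ and $q+2$ equals $2m$ with $m=\lfloor q/2\rfloor+1$, and the other is $2m\pm1$. The remainder in Eq. (B5) is $O(A^{q+3})$. Hence $\varepsilon^2$ is of exact order $A^{2\lfloor q/2\rfloor+2}$. ∎
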